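\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Ideal}{\mathrm{Ideal}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\Cs}{$\mathrm C^*$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of $\ZZ$-stability]{A short proof of $\ZZ$-stability for non-simple $\mathrm C^*$-algebras of finite nuclear dimension}
\author{Claude}
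\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the $\ZZ$-stability theorems of Robert and Tikuisis.
They are deduced from the fact that a separable \Cs-algebra is $\ZZ$-stable when its central sequence algebra has no characters, which we prove with a variance estimate and the pigeonhole principle.
For finite nuclear dimension, the argument needs no assumption on the primitive ideal space or on purely infinite subquotients, and so it also reproves a recent theorem of OpenAI.
For $(M,N)$-pure algebras of locally finite nuclear dimension, it covers all the cases treated by Robert and Tikuisis.
\end{abstract}

\section{Introduction}

Finite nuclear dimension, absorption of the Jiang--Su algebra $\ZZ$, and regularity of the Cuntz semigroup are three ways of saying that a nuclear \Cs-algebra is well behaved.
For simple algebras, Winter \cite{W} and Tikuisis \cite{T} showed how to reach $\ZZ$-stability from the first, and from the third when the nuclear dimension is locally finite.
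Robert and Tikuisis \cite{RT} took up the non-simple case and made two conjectures about a separable \Cs-algebra $A$:
\begin{enumerate}
\item[(C1)] finite nuclear dimension and the absence of elementary subquotients make $A$ $\ZZ$-stable;
\item[(C2)] so do locally finite nuclear dimension and $(M,N)$-pureness.
\end{enumerate}
They reduced both to the existence of full orthogonal elements in central sequence algebras.
They then found such elements when $A$ has no purely infinite simple subquotients and $\Prim(A)$ is Hausdorff or has a basis of compact open sets.

In this paper we obtain these results by a shorter route. Its starting point is a criterion in terms of Kirchberg's central sequence algebra $\F(A)$.

\begin{theorem}\label{thm:A}
For a nonzero separable \Cs-algebra $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is $\ZZ$-stable.
\item $\F(A)$ contains two full orthogonal positive elements.
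\item $\F(A)$ has no characters.
\end{enumerate}
\end{theorem}

For finite nuclear dimension, (i)$\Leftrightarrow$(ii) is \cite[Theorem 1.2]{RT}.
Condition (iii) is easy to check, and checking it gives the other two theorems.

\begin{theorem}\label{thm:B}
A separable \Cs-algebra with finite nuclear dimension and no elementary subquotients is $\ZZ$-stable.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $A$ be a separable, $(M,N)$-pure \Cs-algebra of locally finite nuclear dimension. Then $A$ is $\ZZ$-stable in each of the following cases.
\begin{enumerate}[(a)]
\item $\Prim(A)$ has a basis of compact open sets, and no simple subquotient of $A$ is purely infinite.
\item $\Prim(A)$ is Hausdorff, and no simple quotient of $A$ is purely infinite.
\item $\F(B,A)$ contains two full orthogonal positive elements for every separable $B\subseteq A_\omega$ of finite nuclear dimension.
\end{enumerate}
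\end{theorem}

Theorem \ref{thm:B} is (C1), and contains \cite[Corollaries 7.11 and 7.16]{RT}.
The three cases of Theorem \ref{thm:C} give \cite[Theorems 7.10, 7.15 and 7.9]{RT}, respectively.

What we offer is the proofs; the statements are essentially known.
Conjecture (C1) was recently proved by OpenAI \cite{O1}.
That proof finds two full orthogonal elements in a tensor power of an algebra without characters, by Gaussian estimates and excision, and then invokes \cite[Theorem 1.2]{RT}.
The implication (iii)$\Rightarrow$(i), asked for by Kirchberg and R\o rdam \cite{KR}, is proved for unital $A$ in \cite{O2}.
There the tools are Sard's theorem, a simplex of matrix embeddings, and, through \cite{KR}, the theorem of Dadarlat and Toms \cite{DT}.
A longer argument \cite{O3} yields $\ZZ$-stability for all separable nuclear algebras with almost unperforated and fully almost divisible Cuntz semigroup.
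Together with \cite{APT,APTV} it gives (C2) in full, which we do not reprove.
None of these theorems, and no result of \cite{RT}, is used below.

Theorem \ref{thm:A} is proved in the same two stages as in \cite{O2}: first find a full order zero map into a tensor power, then make its defect small.
Our simplification lies in one short lemma for each stage.
Lemma \ref{lem:orth} shows that a sum of squares of averages has a nearly gapless stretch of spectrum in every irreducible representation, so that periodic functions of it are full.
Lemma \ref{lem:pigeon} writes down the element that absorbs the defect, and the pigeonhole principle shows that it works.
In particular, Theorems \ref{thm:A} and \ref{thm:B} use no comparison or divisibility property of $A$ or of $\F(A)$.
For Theorem \ref{thm:C} we keep the defect-reducing iteration of \cite{W,RT} and the cancellation idea of \cite{RT}.
We can dispense with the factorization of the identity of $\F(B,A)$ and with the comparison theory built on it.
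Other debts are recorded where they occur.

Section \ref{sec:prelim} collects the standard facts that we use.
Theorem \ref{thm:A} is proved in Section \ref{sec:tensor} and Theorem \ref{thm:B} in Section \ref{sec:central}.
Sections \ref{sec:div} and \ref{sec:Z} are needed only for Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

Ideals are closed and two-sided, and a \textbf{subquotient} is an ideal in a quotient.
We write $\her(a)$ and $\Ideal(a)$ for the hereditary subalgebra and the ideal generated by $a$, and $A^\sim$ for the unitization.
The function $g_\dl$ is $0$ on $[0,\dl/2]$, $1$ on $[\dl,\infty)$, and linear in between.

Order zero maps are always completely positive and contractive.
Such a map $\phi$ on a unital algebra has the form $\phi(1)\pi(\cdot)$, where $\pi$ is a homomorphism into the bidual that commutes with $\phi(1)$, and one sets $f(\phi):=f(\phi(1))\pi(\cdot)$ \cite{WZ0}.
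Order zero maps from $M_k$ into a unital algebra correspond to unital homomorphisms from
\[ E_k:=\{f\in C([0,1],M_k): f(0)\in\C1\}. \]
They lift along quotient maps, as do finite families of orthogonal positive elements.
A contraction $x$ with $x^2=0$ is $\phi(e_{12})$ for an order zero map $\phi$ on $M_2$. See \cite{L} for these facts.

\subsection{The Cuntz semigroup}
We write $\precsim$ for Cuntz subequivalence, $[a]$ for the class of $a$ in $\Cu(A)$, and $W(A)$ for the classes of matrices over $A$.
Recall that $\|a-b\|\leq\e$ implies $(a-\e)_+\precsim b$, and that $(x^*x-\e)_+\sim(xx^*-\e)_+$.
If $[a]\leq[b]$ and $\e>0$, then by \cite[Proposition 2.4]{R} there are $\dl>0$ and $s$ with
\begin{equation}\label{eq:ror}
s^*s=(a-\e)_+,\qquad ss^*\in\her((b-\dl)_+).
\end{equation}
This has two consequences. First, taking $x=\max(b,\eta)^{-1/2}s$,
\begin{equation}\label{eq:bound}
\text{if $[a]\leq[(b-\eta)_+]$, then $a$ is a limit of elements $x^*bx$ with $\|x\|^2\leq\|a\|/\eta$.}
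\end{equation}
Second, if $k[x]\leq[a]$ and $\e>0$, there are an order zero map $\phi\colon M_k\to\her(a)$ and $f\geq0$ with
\begin{equation}\label{eq:cone}
\phi(e_{11})f=f,\qquad f\sim(x-\e)_+.
\end{equation}
Indeed, \eqref{eq:ror} gives $s_1,\dots,s_k$ with $s_i^*s_j=\dl_{ij}(x-\e/2)_+$ and $s_is_i^*\in\her(a)$. Apply $g_{\e/2}$ to the map $e_{ij}\mapsto s_is_j^*$.

We write $x<_sy$ if $(j+1)x\leq jy$ for some $j\in\N$.
For unital $F$, a \textbf{state} on $W(F)$ is an additive order-preserving map $\lambda\colon W(F)\to[0,\infty)$ with $\lambda([1])=1$; we abbreviate $\lambda([a])$ to $\lambda(a)$.
By the Goodearl--Handelman lemma \cite[Proposition 2.1]{OPR}, if $\lambda(x)<1$ for every state $\lambda$, then $x<_s[1]$.

\subsection{The central sequence algebra}
Let $A_\omega$ be the ultrapower of $A$ along a free ultrafilter $\omega$ on $\N$.
For a separable subalgebra $B\subseteq A_\omega$ with two-sided annihilator $B^\perp$, put
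\[ \F(B,A):=(A_\omega\cap B')/B^\perp,\qquad \F(A):=\F(A,A). \]
These algebras are unital, the unit being the class of any element acting as a unit on $B$ \cite[Proposition 1.9]{K}.
For $b\in B$ and $y\in\F(B,A)$, the product $yb\in A_\omega$ is well defined.
If $A$ is separable and $D\subseteq\F(A)$ is a separable unital subalgebra, then every maximal tensor power of $D$ maps unitally into $\F(A)$ \cite[Corollary 1.13]{K}.

By a \textbf{diagonal argument} we mean the following principle \cite[Lemma A.1]{K}.
A countable system of norm conditions on unknowns in $A_\omega$, each confined to a fixed ball, has a solution if its finite subsystems have approximate solutions.

\subsection{Divisibility and comparison}
An algebra $A$ has \textbf{$M$-comparison} if, in $\Cu(A)$, the relations $x<_sy_i$ for $i=0,\dots,M$ imply $x\leq y_0+\dots+y_M$.
(The version in \cite{RT}, phrased with quasitraces, clearly implies this one.)
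It is \textbf{$N$-almost divisible} if for all $[a]$, $k$ and $\e>0$ there is $[b]$ with $k[b]\leq[a]$ and $[(a-\e)_+]\leq(k+1)(N+1)[b]$.
It is \textbf{$(M,N)$-pure} if it has both properties.

For separable $A$, $M$-comparison passes to subquotients, since $x\leq y$ modulo an ideal $J$ means $x\leq y+z$ with $z$ the largest element of $\Cu(J)$.
It passes to $A_\omega$ because, by \eqref{eq:bound}, positive matrices $a=(a_n)$ and $b=(b_n)$ over $A_\omega$ satisfy $[a]\leq[b]$ exactly when
\begin{equation}\label{eq:ultra}
\text{for each $\e>0$ there is $\dl>0$ with $[(a_n-\e)_+]\leq[(b_n-\dl)_+]$ for $\omega$-almost all $n$.}
\end{equation}

Let $A$ be $N$-almost divisible, $p\in A_+$, $k\in\N$ and $\e>0$, and put $L=2k(N+1)$.
By \eqref{eq:cone} and \eqref{eq:ror}, there are an order zero map $\sigma\colon M_k\to\her(p)$ and $z_1,\dots,z_L\in\her(p)$ with
\begin{equation}\label{eq:div}
\sigma(e_{11})z_l=z_l,\qquad \sum_lz_l^*z_l=(p-\e)_+.
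\end{equation}
The same holds for positive $p=(p_n)\in A_\omega$: apply this to each $(p_n-\e/2)_+$.

\subsection{Nuclear dimension}
One has $\dn B\leq m$ if $\mathrm{id}_B$ is a point-norm limit of maps $\sum_{i=0}^m\phi_i\psi_i$, where the $\psi_i\colon B\to F_i$ are completely positive contractions into finite dimensional algebras and the $\phi_i\colon F_i\to B$ are order zero.
The bound passes to quotients, hereditary subalgebras and finite direct sums, and it gives $\dn(B\otimes E_k)\leq2m+1$ \cite[Section 2]{WZ}.
If $B$ is separable and has no characters, the $F_i$ can be chosen without one-dimensional summands \cite[Proposition 3.4]{WZ}.
An algebra has \textbf{locally finite nuclear dimension} if its finite subsets are approximately contained in subalgebras of finite nuclear dimension.

\subsection{The Jiang--Su algebra}
Let $A$ be separable and nonzero.
Then $A$ is $\ZZ$-stable if and only if $\ZZ$ embeds unitally in $\F(A)$, and it is enough that each dimension drop algebra $\ZZ_{k,k+1}$ maps unitally into $\F(A)$ (see \cite[Proposition 5.1]{N} and \cite[Proposition 2.2]{TW}).
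By \cite[Proposition 5.1]{RW}, $\ZZ_{k,k+1}$ maps unitally into any unital algebra that admits an order zero map $\Theta$ from $M_k$ with
\begin{equation}\label{eq:RW}
1-\Theta(1)\precsim(\Theta(e_{11})-\tfrac12)_+.
\end{equation}

\section{Tensor powers of algebras without characters}\label{sec:tensor}

Here $D^{\otimes r}$ is the maximal tensor power, and $x^{(a)}$ is the copy of $x\in D$ in the factor labelled $a$. The aim of this section is the following result (cf.\ \cite[Theorem 1.2]{O2}).

\begin{theorem}\label{thm:tensor}
Let $D$ be a unital \Cs-algebra without characters, and let $k\geq2$.
Then there is an order zero map $\Theta$ from $M_k$ into some $D^{\otimes r}$ that satisfies \eqref{eq:RW}.
\end{theorem}

We begin with a well-known observation.
Let $\pi$ be an irreducible representation of $D$.
As $\pi$ is not a character, there are orthogonal positive $a,b\in D$ outside $\ker\pi$.
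The set $aDb$ consists of square-zero elements and is not contained in $\ker\pi$.
So the square-zero elements generate $D$ as an ideal, and we can write
\begin{equation}\label{eq:sq}
1=\sum_{i=1}^na_ix_ib_i,\qquad x_i^2=0,\qquad\sum_i\|a_i\|\|b_i\|\leq1.
\end{equation}
In particular, $\max_i\|\pi(x_i)\|\geq1$ for every unital representation $\pi$ of $D$.

The variance estimate in the next proof is the usual law of large numbers for product states.
Separation of expectation values also appears in \cite{O1}, and the independence of commuting factors in \cite{O2}.

\begin{lemma}\label{lem:orth}
For each $\ell\in\N$, some $D^{\otimes r}$ contains $\ell$ pairwise orthogonal full positive elements.
\end{lemma}

\begin{proof}
Put $h_i=x_i+x_i^*$ and $\kappa=\max_i\|h_i\|$.
Choose $r$ so large that $\eta:=2n\kappa^2/\sqrt r<1/(2\ell n^2)$, and define
\[ X_i:=\frac1r\sum_{a=1}^rh_i^{(a)},\qquad H:=\sum_{i=1}^nX_i^2. \]
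Let $\pi$ be an irreducible representation of $D^{\otimes r}$.
We claim that there is a closed interval of length $n^{-2}$, every point of which lies within $\eta$ of the spectrum of $\pi(H)$.

The algebras $D_a:=\pi(D^{(a)})$ generate commuting factors.
Hence multiplication is injective on their algebraic tensor product, and $\pi(D^{\otimes r})$ maps onto their minimal tensor product \cite[IV.4.19 and IV.4.20]{Tak}.
So any states $\rho_a$ on the $D_a$ define a product state $\rho$ on $\pi(D^{\otimes r})$.
Let $\xi$ be its GNS vector, and let $\mu=(\rho(X_i))_i\in\mathbb R^n$, suppressing $\pi$.
Variances add in a product state, so $\|(X_i-\mu_i)\xi\|\leq\kappa/\sqrt r$.
Therefore $\|(H-|\mu|^2)\xi\|\leq\eta$, and $|\mu|^2$ is within $\eta$ of the spectrum of $\pi(H)$.

The set of vectors $\mu$ so obtained is convex, being an average of $r$ convex sets.
For some $i$, at least $r/n$ of the indices $a$ satisfy $\|\pi(x_i^{(a)})\|\geq1$.
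Since $x_i^2=0$, the spectrum of $\pi(h_i^{(a)})$ contains $\pm\|\pi(x_i^{(a)})\|$.
By varying these $\rho_a$ we obtain vectors $\mu,\mu'$ with $|\mu-\mu'|\geq2/n$. Now
\[ \frac{|\mu|^2+|\mu'|^2}2-\Big|\frac{\mu+\mu'}2\Big|^2=\frac{|\mu-\mu'|^2}4\geq\frac1{n^2}. \]
So on the segment from $\mu$ to $\mu'$ the values of $|\cdot|^2$ fill an interval of length $n^{-2}$. This proves the claim.

Take pairwise orthogonal continuous functions $f_1,\dots,f_\ell\geq0$ on $\mathbb R$, of period $n^{-2}$, each strictly positive on an open interval of length $1/(\ell n^2)>2\eta$.
By the claim, no irreducible representation kills $f_j(H)$. So each $f_j(H)$ is full.
\end{proof}

The next lemma is a form of Winter's \cite[Lemma 2.3]{W2}.

\begin{lemma}\label{lem:merge}
Let $\theta,\theta'$ be order zero maps from $M_k$ into a unital \Cs-algebra, with commuting ranges.
There is an order zero map $\Theta$ into the unital algebra that they generate such that
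\[ 1-\Theta(1)=(1-\theta(1))(1-\theta'(1)), \]
and such that $\Theta(x)z=\theta(x)z$ whenever $\theta(1)z=z$.
\end{lemma}

\begin{proof}
The two maps induce a unital homomorphism on $E_k\otimes E_k$.
This algebra consists of the continuous $f\colon[0,1]^2\to M_k\otimes M_k$ with $f(s,0)\in M_k\otimes1$ and $f(0,t)\in1\otimes M_k$.
Let $(u_\tau)_{\tau\in[0,1]}$ be a path of unitaries from $1$ to the flip, and let $\Theta(x)$ be the image of the function
\[ (s,t)\mapsto(s+t-st)\,u_\tau(x\otimes1)u_\tau^*,\qquad\tau=\frac{(1-s)t}{s+t-st}, \]
taken to be $0$ at the origin.
The first assertion is clear.
At $s=1$ this function agrees with $s(x\otimes1)$, whose image is $\theta(x)$.
So their difference lies in the ideal generated by the central element $1-s$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $z_1,\dots,z_L\in D$ and $c\in D_+$ satisfy $\sum_lz_l^*z_l=1$ and $cz_l=0$ for all $l$.
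Put $r=L^3$, label the factors of $D^{\otimes(r+1)}$ by $0,\dots,r$, and let $C=c^{(1)}\cdots c^{(r)}$.
Then there is $V\in\sum_lz_l^{(0)}D^{\otimes(r+1)}$ with $V^*V\geq C^2$.
\end{lemma}

\begin{proof}
Fix a bijection $\nu\colon\{1,\dots,L\}^2\to\{1,\dots,L^2\}$.
For each $S\subseteq\{1,\dots,r\}$ with $1\leq|S|\leq L^2$, write $|S|=\nu(l,l')$ and set
\[ W_S:=z_l^{(0)}\prod_{a\in S}z_{l'}^{(a)}. \]
Let $V:=\sum_SW_SC$.
If $a\in S\setminus T$, the $a$-th factor of $(W_TC)^*(W_SC)$ is $cz_{l'}c=0$.
Thus $V^*V=C(\sum_SW_S^*W_S)C$, and we need only show that $\sum_SW_S^*W_S\geq1$.

Expand $1$ as the sum of the positive elements $|z_{l_0}|^2\otimes\dots\otimes|z_{l_r}|^2$ over all words $(l_0,\dots,l_r)$.
If $|S|=\nu(l,l')$, then $W_S^*W_S$ is the sum over those words with $l_0=l$ and $l_a=l'$ for all $a\in S$.
Every word occurs in one of these partial sums.
Indeed, some letter $l'$ appears at least $L^2$ times among $l_1,\dots,l_r$, and we may take for $S$ any $\nu(l_0,l')$ of its positions.
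\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Let $d_1,\dots,d_n$ be orthogonal full positive elements of a tensor power of $D$, given by Lemma \ref{lem:orth}.
As in \cite[Proposition 6.1]{KR}, the element $\sum_ix_i\otimes d_i$ is full and has square zero.
It gives an order zero map on $M_2$ under which $e_{11}$ has full image.
Tensor together several copies of this map, restrict to a corner, and replace $D$ by the resulting tensor power.
We then have an order zero map $\phi\colon M_k\to D$ with $\phi(e_{11})$ full.

For small $\dl>0$, the element $(\phi(e_{11})-\dl)_+$ is still full.
So, with $\theta:=g_\dl(\phi)$, there are $z_1,\dots,z_L\in D$ with $\theta(e_{11})z_l=z_l$ and $\sum_lz_l^*z_l=1$.
Let $c:=1-\theta(1)$, so that $cz_l=0$, and take $r$, $C$ and $V$ from Lemma \ref{lem:pigeon}.
Use Lemma \ref{lem:merge} to combine $\theta^{(1)},\dots,\theta^{(r)}$, and then to combine $\theta^{(0)}$ with the result.
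This yields an order zero map $\Theta$ with $1-\Theta(1)=c^{(0)}C$ and $\Theta(e_{11})V=V$. Hence
\[ 1-\Theta(1)\leq C\precsim V^*V\sim VV^*\precsim(\Theta(e_{11})-\tfrac12)_+.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i)$\Rightarrow$(ii) holds because $\ZZ$ is simple, is not $\C$, and embeds unitally in $\F(A)$.

(ii)$\Rightarrow$(iii) holds because a character kills one of any two orthogonal elements.

(iii)$\Rightarrow$(i): Write the unit of $\F(A)$ as in \eqref{eq:sq}.
The elements involved generate a separable unital subalgebra $D$ without characters.
Each $D^{\otimes r}$ maps unitally into $\F(A)$.
By Theorem \ref{thm:tensor}, \eqref{eq:RW} can be satisfied in $\F(A)$ for every $k\geq2$, so $A$ is $\ZZ$-stable.
\end{proof}

\section{Central elements from finite nuclear dimension}\label{sec:central}

In this section we prove Theorem \ref{thm:B}.
Nuclear dimension will supply central elements only through the following lemma.
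It is a stripped-down version of a construction found in \cite[Section 4]{WZ}, \cite[Section 4]{W} and \cite[Section 4]{RT}.

\begin{lemma}\label{lem:model}
Let $B\subseteq E$ be \Cs-algebras with $\dn B\leq m$, let $G\subset B$ be finite, and let $\e>0$.
For $i=0,\dots,m$ there are a subalgebra $C_i\subseteq E$ and positive contractions $p_i\in B\cap C_i$ and $v_i\in B\cap C_i'$ with the following properties.
\begin{enumerate}[(i)]
\item $\|[v_ix,a]\|\leq\e\|x\|$ for all $x\in C_i$ and $a\in G$.
\item The element $h:=\sum_iv_i^2p_i$ satisfies $\|h\|\leq2$ and $\|ha-a\|<\e$ for $a\in G$.
\item There are finitely many $c_{ij}\in B_+$ and an isomorphism $C_i\cong\bigoplus_j\her_E(c_{ij})$ taking $p_i$ to $(c_{ij})_j$.
Multiplication by an element of $E^\sim\cap B'$ preserves both sides and commutes with the isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ consists of self-adjoint contractions.
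Put $\dl=\e/(2m+2)$, and let $\eta>0$ be small, depending on $\e$ and $\dl$.
Precompose a good approximation of $\mathrm{id}_B$ with $x\mapsto uxu$, where $u$ is taken from an approximate unit.
This gives completely positive contractions $\psi_i\colon B^\sim\to F_i$ and order zero maps $\phi_i\colon F_i\to B$.
With $T_i=\phi_i\psi_i$ and $T=\sum_iT_i$, we have $\|T(1)\|\leq2$, and for $a\in G$ the approximations $T(1)a\approx a$, $T(a)\approx a$ and $T(a^2)\approx a^2$ are as good as we wish.

Let $T_i=U_i^*\rho_i(\cdot)U_i$ be a Stinespring dilation, and put $Y_i=\rho_i(a)U_i-U_ia$. Then
\[ \sum_iY_i^*Y_i=T(a^2)-T(a)a-aT(a)+aT(1)a,\qquad T_i(a)-T_i(1)a=U_i^*Y_i. \]
So we can arrange that $\|T_i(a)-T_i(1)a\|<\eta$ and $\|T(1)a-a\|<\e/2$ for $a\in G$.

Write $\phi_i=\phi_i(1)\pi_i(\cdot)$, and define
\[ p_i:=(\phi_i(1)-\dl)_+,\quad C_i:=\her_E(p_i)\cap\pi_i(F_i)',\quad w_i:=g_\dl(\phi_i)(\psi_i(1)),\quad v_i:=w_i^{1/2}. \]
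The element $w_i$ acts on $\her_E(p_i)$ as $\pi_i(\psi_i(1))$, so it commutes with $C_i$.
Also $0\leq T_i(1)-w_ip_i\leq\dl$, which gives (ii).
Choose a minimal projection $q_j$ in each summand of $F_i$.
Then (iii) holds with $c_{ij}=p_i\pi_i(q_j)$ and the isomorphism $x\mapsto(x\pi_i(q_j))_j$.

For (i), let $x\in C_i$ be a contraction and put $x'=x\max(\phi_i(1),\dl)^{-1}$.
Then $x'\phi_i(1)=x$ and $\|x'\|\leq1/\dl$.
So $w_ixa=x'T_i(1)a$ is within $\eta/\dl$ of $x'T_i(a)=x\pi_i(\psi_i(a))$.
Symmetrically, $aw_ix$ is within $\eta/\dl$ of $\pi_i(\psi_i(a))x$, which is the same element.
Thus $\|[w_ix,a]\|\leq2\eta/\dl$.
For an approximate unit $(u_\alpha)$ of $C_i$ we have $w_i^nx=\lim_\alpha(w_ix)(w_iu_\alpha)^{n-1}$, so $\|[w_i^nx,a]\|\leq2n\eta/\dl$.
Approximating $t^{1/2}$ within $\e/4$ by a polynomial without constant term, we get (i) for small enough $\eta$.
\end{proof}

The following argument is essentially that of \cite[Proposition 4.3]{WZ}.

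\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Lemma \ref{lem:model} with $B=E=A$ and $m=\dn A$.
A character of a hereditary subalgebra of $A$ would extend to an irreducible representation of $A$ whose range contains a rank one operator, and this would give an elementary subquotient.
So by (iii), $C_i$ has no characters, and $\dn C_i\leq m$.
Hence there are order zero maps $\phi_{ij}\colon F_{ij}\to C_i$, for $j=0,\dots,m$, with $\sum_j\phi_{ij}(1)\geq p_i-\e$ and with $F_{ij}$ finite dimensional and free of one-dimensional summands.

Each $F_{ij}$ contains square-zero partial isometries $x,x'$ with $|x|+|x^*|+|x'|+|x'^*|\geq1$.
List the elements $v_i\phi_{ij}(x)$ and $v_i\phi_{ij}(x')$ as $y_1,\dots,y_n$, where $n=2(m+1)^2$.
They are square-zero contractions, they commute with $G$ up to $\e$, and
\[ \sum_l(|y_l|+|y_l^*|)\geq\sum_iv_i(p_i-\e)\geq h-(m+1)\e. \]
Letting $G$ grow and $\e$ tend to $0$, we obtain square-zero $y_1,\dots,y_n\in\F(A)$ with $\sum_l(|y_l|+|y_l^*|)\geq1$.
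So $\F(A)$ has no characters, and Theorem \ref{thm:A} applies.
\end{proof}

\section{Divisibility up to a small defect}\label{sec:div}

When the nuclear dimension is only locally finite, the number $n$ in the last proof is unbounded.
We will replace the $y_l$ by one order zero map and two further elements. This section provides the map.

\begin{proposition}\label{prop:defect}
Let $A$ be separable, $(M,N)$-pure and of locally finite nuclear dimension, and let $k\geq2$.
There is an order zero map $\theta\colon M_k\to A_\omega\cap A'$ whose defect $e:=1-\theta(1)$ satisfies
\begin{equation}\label{eq:small}
K[eb]\leq(M+1)[b]\quad\text{in }\Cu(A_\omega),\qquad\text{for all }K\in\N\text{ and }b\in A_+.
\end{equation}
\end{proposition}

As in \cite{W} and \cite[Section 6]{RT}, we first cover a fixed fraction of the unit and then iterate.

\begin{lemma}\label{lem:fraction}
Given $k$, $m$ and $N$, there is $Q\geq1$ with the following property.
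Let $A$ be $N$-almost divisible, and let $B\subseteq A_\omega$ be separable and nonzero with $\dn B\leq m$.
Then some order zero map $\theta\colon M_k\to\F(B,A)$ satisfies $\lambda(1-\theta(1))\leq1-1/Q$ for every state $\lambda$ on $W(\F(B,A))$.
\end{lemma}

\begin{proof}
Define
\[ K_0=k,\qquad L_i=2(N+1)K_i,\qquad K_{i+1}=2k^2(m+1)^2L_i,\qquad Q=2(m+1)L_m. \]
Apply Lemma \ref{lem:model} with $E=A_\omega$.
By (iii) and \eqref{eq:div}, there are order zero maps $\sigma_i\colon M_{K_i}\to C_i$ and $z_{i1},\dots,z_{iL_i}\in C_i$ with $\sigma_i(e_{11})z_{il}=z_{il}$ and $\sum_lz_{il}^*z_{il}=(p_i-\e)_+$.
A diagonal argument, applied to $v_i\sigma_i$ and $v_iz_{il}$, gives order zero maps $\theta_i\colon M_{K_i}\to\F(B,A)$ and elements $y_{il}\in\F(B,A)$ with
\[ \sum_{i,l}y_{il}^*y_{il}=1,\qquad y_{il}y_{il}^*\leq c_i:=\theta_i(e_{11}). \]
Hence, for some $\dl>0$,
\begin{equation}\label{eq:sizes}
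[1]\leq\sum_{i=0}^mL_i[(c_i-\dl)_+]\qquad\text{and}\qquad K_i[c_i]\leq[1].
\end{equation}

We now move each $\theta_i$ off the later ones, which have much smaller corners.
For $a=1,\dots,k$ put $u_{ia}=\theta_i^{1/2}(e_{a1})$, so that $u_{ia}^*u_{ia'}=\dl_{aa'}c_i$. For $\eta>0$ set
\[ b_i:=\sum_{j>i}\sum_{a,a'}u_{ia}^*u_{ja'}u_{ja'}^*u_{ia},\qquad t_i:=(1-b_i/\eta)_+,\qquad x:=\bigoplus_{i=0}^mt_ic_it_i. \]
Then $[1-t_i^2]=[b_i]\leq k^2\sum_{j>i}[c_j]$, and $\|u_{ja'}^*u_{ia}t_i\|^2\leq\eta$ for $j>i$.
Let $U$ be the row with entries $u_{ia}t_i$.
If $\eta$ is small, $U^*U$ is within $\dl/2$ of $x\otimes1_k$, and so $k[(x-\dl/2)_+]\leq[UU^*]\leq[1]$.
By \eqref{eq:cone} there are an order zero map $\theta\colon M_k\to\F(B,A)$ and $f\sim(x-\dl)_+$ with $\theta(e_{11})f=f$.
From $c_i=c_i^{1/2}t_i^2c_i^{1/2}+c_i^{1/2}(1-t_i^2)c_i^{1/2}$ we get
\[ [(c_i-\dl)_+]\leq[f]+[b_i]. \]

Let $\lambda$ be a state.
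By \eqref{eq:sizes}, some $i$ has $\lambda((c_i-\dl)_+)\geq1/((m+1)L_i)$, while $\lambda(b_i)\leq k^2m/K_{i+1}$ is at most half of this bound.
So $\lambda(f)\geq1/Q$. As $f$ is orthogonal to $1-\theta(1)$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Fix a nonzero $B\subseteq A$ with $\dn B\leq m$, and let $Q$ be the constant of Lemma \ref{lem:fraction} for $k$, $2m+1$ and $N$.
Let $\theta\colon M_k\to\F(B,A)$ be any order zero map, with defect $e$.
Lift it to an order zero map into $A_\omega\cap B'$, and let $B_1$ be generated by $B$ and $B\theta(M_k)$.
As a quotient of $B\otimes E_k$, the algebra $B_1$ has nuclear dimension at most $2m+1$.
Since $B_1^\perp=B^\perp$, the algebra $\F(B_1,A)$ is a unital subalgebra of $\F(B,A)$, and it commutes with $\theta(M_k)$.

Take $\theta'\colon M_k\to\F(B_1,A)$ from Lemma \ref{lem:fraction}, with defect $e'$.
If $\lambda$ is a state on $W(\F(B,A))$ with $\lambda(e)\neq0$, then $[y]\mapsto\lambda(ey)/\lambda(e)$ is a state on $W(\F(B_1,A))$.
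Therefore $\lambda(ee')\leq(1-1/Q)\lambda(e)$ for every $\lambda$.
By Lemma \ref{lem:merge}, $ee'$ is again the defect of an order zero map $M_k\to\F(B,A)$.

Starting from $\theta=0$ and repeating this step, we reach, for any given $K$, a defect $e$ with $\lambda(e)<1/K$ for all states $\lambda$.
Thus $K[e]<_s[1]$.
Multiplying by $b\in B_+$ gives $K[eb]<_s[b]$ in $\Cu(A_\omega)$, and so $K[eb]\leq(M+1)[b]$ by $M$-comparison.

It remains to pass from $B$ to $A$.
Let $b\in A_+$ be a contraction and $\eta>0$, and suppose that $B$ contains a positive contraction $\tilde b$ with $\|b-\tilde b\|<\eta$.
Then $(\tilde b-2\eta)_+\precsim(b-\eta)_+$, so $K[e(\tilde b-2\eta)_+]\leq(M+1)[(b-\eta)_+]$.
By \eqref{eq:bound} there is a matrix $x$ over $A_\omega$ with
\[ \|x\|^2\leq1/\eta,\qquad\|x^*(b\otimes1_{M+1})x-eb\otimes1_K\|\leq4\eta. \]
These bounds do not depend on $B$.
Let $\eta$ range over the positive rationals, $K$ over $\N$, and $b$ over a countable dense set of positive contractions that is closed under $b\mapsto(b-\eta)_+$.
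A diagonal argument gives an order zero map $\theta\colon M_k\to A_\omega\cap A'$ for which \eqref{eq:small} holds for all $b$ in this set.
Every positive contraction in $A$ is a limit of members of the set that are Cuntz below it, so \eqref{eq:small} holds in general.
\end{proof}

\section{$\ZZ$-stability for locally finite nuclear dimension}\label{sec:Z}

Throughout this section, $A$ is nonzero, separable, $(M,N)$-pure and of locally finite nuclear dimension.

\subsection{Locally full orthogonal elements}
Call $d\in\F(B,A)_+$ \textbf{locally full} if $c\in\Ideal(dc)$ in $A_\omega$ for every $c\in B_+$. Full elements are locally full.
No quantitative control of this fullness is needed, because \eqref{eq:small} holds for every $K$.
The same order of quantifiers is used in \cite{O3}, and the construction below is in the spirit of property (SI) of Matui and Sato \cite{MS}.

\begin{proposition}\label{prop:SI}
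Suppose that, for each $B\subseteq A$ of finite nuclear dimension, $\F(B,A)$ contains arbitrarily large finite families of pairwise orthogonal locally full elements.
Then $A$ is $\ZZ$-stable.
\end{proposition}

\begin{proof}
Take $\theta$ and $e$ from Proposition \ref{prop:defect}, with $k=2$.
We will find $s_1,s_2\in\F(A)$ with
\begin{equation}\label{eq:SI}
s_1^*s_1=s_2^*s_2=e,\qquad s_1^*s_2=0.
\end{equation}
A character $\chi$ of $\F(A)$ would vanish on $\theta(M_2)$, so that $\chi(e)=1$, and this contradicts \eqref{eq:SI}.
Theorem \ref{thm:A} then finishes the proof.

Let $B\subseteq A$ have nuclear dimension $m<\infty$, let $G\subset B$ be a finite set of contractions, and let $0<\e<1/(m+1)$.
Apply Lemma \ref{lem:model} with $E=A_\omega$.
Choose pairwise orthogonal positive lifts $d_{ijl}\in A_\omega\cap B'$ of locally full elements, for $0\leq i\leq m$, $j=1,2$ and $0\leq l\leq M$.
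Put $d_{ij}=\sum_ld_{ijl}$.

For $c\in B_+$, some multiple of $[d_{ijl}c]$ dominates $[(c-\e)_+]$.
So \eqref{eq:small} gives $[e(c-\e)_+]<_s[d_{ijl}c]$ for each $l$, and $M$-comparison gives $[e(c-\e)_+]\leq[d_{ij}c]$.
This comparison holds within $\her(c)$.
By Lemma \ref{lem:model}(iii), it follows that $e(p_i-\e)_+\precsim d_{ij}p_i$ in $C_i$.
By \eqref{eq:ror} there are contractions $s_{ij}\in C_i\cap\overline{d_{ij}A_\omega}$ with $\|s_{ij}^*s_{ij}-ep_i\|\leq2\e$.

Set $s_j:=\sum_iv_is_{ij}$.
Since $v_i\in B$ commutes with $d_{ij}$, the elements $v_is_{ij}$ have pairwise orthogonal ranges.
Hence $s_1^*s_2=0$ and $\|s_j^*s_j-eh\|\leq2(m+1)\e$.
In particular $\|s_j\|\leq2$, and for $a\in G$,
\[ \|[s_j,a]\|\leq(m+1)\e,\qquad\|(s_j^*s_j-e)a\|\leq(2m+3)\e. \]
We are free to choose $\e$ after $B$, so a diagonal argument yields \eqref{eq:SI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(c)]
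We show by induction on $R$ that $\F(B,A)$ contains $R$ orthogonal locally full elements, for every separable $B\subseteq A_\omega$ of finite nuclear dimension.
Let $d,d'\in\F(B,A)$ be full orthogonal positive contractions, and let $B_1$ be generated by $B$ and $Bd'$.
It is a quotient of $B\otimes E_1$, so it has finite nuclear dimension.
As before, $\F(B_1,A)$ is a subalgebra of $\F(B,A)$ that commutes with $d'$.
Let $d_2,\dots,d_R\in\F(B_1,A)$ be orthogonal and locally full.
For $c\in B_+$ we have $c\in\Ideal(d'c)$ and $d'c\in\Ideal(d_ld'c)$.
So $d,d'd_2,\dots,d'd_R$ are orthogonal and locally full in $\F(B,A)$. Now apply Proposition \ref{prop:SI}.
\end{proof}

\subsection{Algebras without purely infinite simple subquotients}
The finiteness hypotheses enter through one cancellation lemma, adapted from \cite[Lemmas 7.3 and 7.4]{RT}.

\begin{lemma}\label{lem:cancel}
Let $P$ be a separable \Cs-algebra with $M$-comparison.
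Let $b\in P_+$ satisfy $[b]\leq K_0[(b-\eta)_+]$ for some $K_0\in\N$ and $\eta>0$, and suppose that no simple quotient of $\Ideal(b)$ is purely infinite.
If $d\in(P_\omega\cap P')_+$ satisfies
\begin{equation}\label{eq:large}
K[b]\leq(M+1)[b]+K[db]\qquad\text{for all }K\in\N,
\end{equation}
then $b\in\Ideal(db)$ in $P_\omega$.
\end{lemma}

\begin{proof}
Put $b'=(b-\eta)_+$ and $K=(M+1)K_0+1$, and lift $d$ to a positive sequence $(d_n)$.
By \eqref{eq:ultra} there is $\dl>0$ such that $y_n:=(b^{1/2}d_nb^{1/2}-\dl)_+$ satisfies $K[b']\leq(K-1)[b']+K[y_n]$ for $\omega$-almost all $n$.
Fix such an $n$. Iterating this inequality,
\begin{equation}\label{eq:iter}
(K-1+j)[b']\leq(K-1)[b']+jK[y_n]\qquad\text{for all }j\in\N.
\end{equation}

We claim that $y_n$ is full in $I:=\Ideal(b)$.
Since $b'$ generates $I$, the space $\Prim(I)$ is compact.
So if the claim fails, $y_n$ vanishes in a simple quotient $S$ of $I$.
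In $S$, the nonzero element $b'$ of the Pedersen ideal satisfies $j[b']\leq(K-1)[b']$ for all $j$.
Hence $S$ is not elementary, and by simplicity $[(a-\e)_+]<_s[y]$ for all $\e>0$ and $a,y\in S_+$ with $y\neq0$.
By $M$-comparison, $[a]\leq(M+1)[y]$.
By Glimm's lemma, every nonzero class in $\Cu(S)$ dominates $(M+1)[y]$ for some $y\neq0$.
So $S$ is purely infinite, a contradiction.

By the claim, $[b']\leq K'[y_n]$ for some $K'$, which may depend on $n$.
For $j\geq(K-1)K'$, \eqref{eq:iter} gives $(j+1)[b']\leq j(K+1)[y_n]$.
So $M$-comparison gives $[b']\leq(M+1)(K+1)[y_n]$, with a constant independent of $n$.
By \eqref{eq:ultra}, $b'$ lies in $\Ideal(db)$, and hence so does $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(a) and (b)]
For any $k\geq2$, take $\theta$ and $e$ from Proposition \ref{prop:defect}, and put $d=\theta(1)$.
Since $[b]\leq[eb]+[db]$, \eqref{eq:small} shows that \eqref{eq:large} holds for every $b\in A_+$.
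We will prove that $(c-\eta)_+\in\Ideal(dc)$ for all $c\in A_+$ and $\eta>0$.
As $\Ideal(dc)=\Ideal(\theta(e_{ll})c)$, the orthogonal elements $\theta(e_{11}),\dots,\theta(e_{kk})$ are then locally full in $\F(B,A)$ for every $B\subseteq A$, and Proposition \ref{prop:SI} applies.

Let $X\subseteq\Prim(A)$ be the compact set on which $c$ has norm at least $\eta$.

(a) Cover $X$ by finitely many compact open sets on which $c$ does not vanish.
This gives an ideal $I$ with compact primitive ideal space and $(c-\eta)_+\in I\subseteq\Ideal(c)$.
Let $b_0$ be strictly positive in $I\cap\her(c)$.
By compactness, $(b_0-2t)_+$ is full in $I$ for some $t>0$.
So $b:=(b_0-t)_+$ generates $I$, and $[b]$ is dominated by a multiple of $[(b-t)_+]$.
Lemma \ref{lem:cancel} gives $b\in\Ideal(db)\subseteq\Ideal(dc)$, and therefore $(c-\eta)_+\in\Ideal(dc)$.

(b) Now $X$ is closed, so $X=\Prim(A/J)$ for an ideal $J$, and $(c-\eta)_+J=0$.
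Put $b=(c-\eta/4)_+$.
In $A/J$ the element $(b-\eta/4)_+$ is full, so a multiple of its class dominates $[b]$.
Lemma \ref{lem:cancel}, applied to $P=A/J$, gives $b\in\Ideal(dc)+J_\omega$.
Multiplying by $(c-\eta)_+$ removes $J_\omega$.
Thus $(c-\eta)_+b$ lies in $\Ideal(dc)$, and so does $(c-\eta)_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} R.~Antoine, F.~Perera and H.~Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. \textbf{251} (2018).

\bibitem{APTV} R.~Antoine, F.~Perera, H.~Thiel and E.~Vilalta, \emph{Pure \Cs-algebras}, arXiv:2406.11052.

\bibitem{DT} M.~Dadarlat and A.~Toms, \emph{$\ZZ$-stability and infinite tensor powers of \Cs-algebras}, Adv. Math. \textbf{220} (2009).

\bibitem{K} E.~Kirchberg, \emph{Central sequences in \Cs-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006.

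\bibitem{KR} E.~Kirchberg and M.~R\o rdam, \emph{When central sequence \Cs-algebras have characters}, Internat. J. Math. \textbf{26} (2015).

\bibitem{L} T.~Loring, \emph{Lifting solutions to perturbing problems in \Cs-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{MS} H.~Matui and Y.~Sato, \emph{Strict comparison and $\ZZ$-absorption of nuclear \Cs-algebras}, Acta Math. \textbf{209} (2012).

\bibitem{N} N.~Nawata, \emph{Picard groups of certain stably projectionless \Cs-algebras}, J. Lond. Math. Soc. \textbf{88} (2013).

\bibitem{O1} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{O2} OpenAI, \emph{The Kirchberg--R\o rdam character criterion}, preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem{O3} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

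\bibitem{OPR} E.~Ortega, F.~Perera and M.~R\o rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a \Cs-algebra}, Int. Math. Res. Not. (2012).

\bibitem{RT} L.~Robert and A.~Tikuisis, \emph{Nuclear dimension and $\ZZ$-stability of non-simple \Cs-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4631--4670.

\bibitem{R} M.~R\o rdam, \emph{On the structure of simple \Cs-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992).

\bibitem{RW} M.~R\o rdam and W.~Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010).

\bibitem{Tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{T} A.~Tikuisis, \emph{Nuclear dimension, $\ZZ$-stability, and algebraic simplicity for stably projectionless \Cs-algebras}, Math. Ann. \textbf{358} (2014).

\bibitem{TW} A.~Toms and W.~Winter, \emph{$\ZZ$-stable ASH algebras}, Canad. J. Math. \textbf{60} (2008).

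\bibitem{W2} W.~Winter, \emph{Strongly self-absorbing \Cs-algebras are $\ZZ$-stable}, J. Noncommut. Geom. \textbf{5} (2011).

\bibitem{W} W.~Winter, \emph{Nuclear dimension and $\ZZ$-stability of pure \Cs-algebras}, Invent. Math. \textbf{187} (2012).

\bibitem{WZ0} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of \Cs-algebras}, Adv. Math. \textbf{224} (2010).

\end{thebibliography}
\end{document}
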